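# Proof of a non-zero ordering temperature in a two dimensional Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the square lattice Ising spin glass with weak independent $\pm\lambda J$ near neighbour interactions orders at non-zero temperature once a fixed pattern of ferromagnetic second neighbour interactions $J$ is added. The pattern can contain all but an arbitrarily small fraction of the second neighbour bonds. The ordering temperature tends to the Onsager temperature as $\lambda\to0$. The ordered phase has no magnetic order, even after a local change of gauge, and it is chaotic in the couplings.

---

The near neighbour Ising spin glass is believed to order only at zero temperature in dimension two [1]. Lemke and Campbell [2] reported from simulations that ferromagnetic second neighbour interactions raise the ordering temperature above zero, and further numerical work supported them [3]. Parisi, Ruiz-Lorenzo and Stariolo [4] saw a crossover instead. On large samples Zhu, Ochoa and Katzgraber [5] found only a paramagnet, and they conjectured that no added interactions which stay bounded with the system size will produce a transition. Long range correlations in the disorder do not appear to help [6], although Edwards–Anderson order has been predicted on the line where ferromagnetism disappears [7]. Rigorous examples of ordering include the unfrustrated Mattis model [8] and hierarchical lattices [9]. Here we prove that the interactions proposed in [2] do produce a spin glass phase if a suitable sparse set of the ferromagnetic bonds is left out. This is a counterexample to the conjecture of [5] as stated.

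Write the square lattice as the union of two sublattices, $A=\mathbb Z^2$ and $B=\mathbb Z^2+(\frac12,\frac12)$. The near neighbours of a $B$ site are the four corners of its plaquette in $A$. Second neighbours are adjacent sites of the same sublattice. With $J=1$, the Hamiltonian is

$$
\mathcal H=-\lambda\sum_{\text{near neighbours}}\epsilon_{xy}\sigma_x\sigma_y-\sum_{xy\in F}\sigma_x\sigma_y .\tag{1}
$$

The $\epsilon_{xy}$ are independent fair signs, and $F$ is a non-random set of second neighbour bonds. In [2], $F$ contains all of them. We use free boundary conditions on the set $\Lambda_N$ of sites in $[-N,N]^2$. Thermal and disorder averages are written $\langle\cdot\rangle$ and $\mathbb E$. The overlap of two replicas is $q=|\Lambda_N|^{-1}\sum_x\sigma_x\sigma'_x$, and $T_c=1/\beta_c=2/\ln(1+\sqrt2)$.

**Theorem.** *For every $\delta>0$ there is a set $F$, omitting second neighbour bonds of upper density less than $\delta$, with the following properties.*

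*(i) For every $T_1<T_c$ there is $\lambda_0>0$, depending only on $T_1$, such that for $0<\lambda\le\lambda_0$ and $0<T\le T_1$,*

$$
\liminf_{N\to\infty}\mathbb E\langle q^2\rangle>0,\qquad \inf_x\ \liminf_{y\to\infty}\ \liminf_{N\to\infty}\mathbb E\langle\sigma_x\sigma_y\rangle^2>0 .\tag{2}
$$

*Almost surely some infinite volume Gibbs state breaks spin reversal symmetry.*

*(ii) Let $T_g(\lambda)$ be the supremum of the temperatures at which the first inequality in (2) holds. Then $T_g(\lambda)\to T_c$ as $\lambda\downarrow0$.*

*(iii) Fix $\ell$. For each $x$ let $\xi_x\in[-1,1]$ be any function of the couplings within $\ell$ near neighbour steps of $x$. Then $\mathbb E\langle(|\Lambda_N|^{-1}\sum_x\xi_x\sigma_x)^2\rangle\to0$ for all $T$ and $\lambda$.*

*(iv) If each $\epsilon_{xy}$ of the second replica is reversed independently with a fixed probability $p\in(0,\frac12]$, then $\mathbb E\langle q^2\rangle\to0$ for all $T$ and $\lambda$.*

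Part (iii) excludes ferromagnetic, sublattice, modulated and local Mattis order.

The set $F$ will contain finite ferromagnetic squares of unbounded size, which we call islands. Each island behaves as one large spin. Two islands of side $w$ in contact have a random effective coupling of order $\sqrt w$, as for a ferromagnet with random boundary conditions [10]. Their relative orientation therefore fails to freeze with probability of order $w^{-1/2}$. As on hierarchical lattices [9], order follows when these probabilities are summable along a chain of increasing scales. The main work is to control a frustrated island, up to its boundary, at every temperature below $T_c$.

We first construct $F$. Fix $j_0\ge4$, and for $j\ge j_0$ put $w_j=8^j$ and $L_j=16^j$. The *corridors* of level $j$ are the horizontal and vertical strips of $A$ in which one coordinate lies in $[L_j/2,L_j/2+w_j)$ modulo $L_j$. Each site lies in finitely many corridors. If their highest level is $j$, the *tile* of the site is the square containing it in the grid $w_j\mathbb Z^2+[0,w_j)^2$. We call this square an *island* of level $j$. The rest of $A$ is tiled by the squares of the grid of side $w_{j_0}$. The grids are nested, so the tiles partition $A$. Two islands that contain adjacent sites touch along a whole side of the smaller one.

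Assign the $B$ site $z+(\frac12,\frac12)$ to the tile of $z$; the word island will still mean the $A$ sites only. We obtain $F$ by deleting two kinds of second neighbour bond: those that join different tiles, and those at a $B$ site with a near neighbour in an island. Every random bond is kept.

No corridor of level $i$ comes within $L_i/2-w_i$ of the origin. Hence, uniformly in $N$, the sites within distance $w_j$ of a corridor of level at least $j$ form a fraction $O(\sum_{i\ge j}w_i/L_i)=O(2^{-j})$ of $\Lambda_N$. The deleted bonds thus have upper density $O(2^{-j_0})$, which is less than $\delta$ for large $j_0$.

Let $d(x,y)$ be the distance between the tiles of $x$ and $y$, where two tiles are adjacent if a random bond joins them. For every fixed $n$,

$$
|\Lambda_N|^{-2}\,\#\{(x,y)\in\Lambda_N^2:\ d(x,y)\le n\}\to0 .\tag{3}
$$

Indeed, outside an arbitrarily small fraction of sites $x$, the set $\{y:d(x,y)\le n\}$ lies within a bounded distance $\rho_n$ of $x$. This follows by induction on $n$. Choose $j$ large, with $w_j>\rho_n+1$, and discard the sites within $w_j$ of corridors of level at least $j$. For the remaining $x$, every tile added at the next step has side at most $w_j$. The case $n=0$ is the same.

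We now turn to (i). Let $\beta=1/T\ge1/T_1$ and $h=\beta\lambda$, and fix $\kappa<1$ with $\kappa/T_1>\beta_c$. The constants $c,C>0$ depend only on $T_1$. Let $Q$ be an island of large side $w$, with boundary sites $\partial Q$. Inside $Q$, paths and adjacency refer to the ferromagnetic edges, and distances are in the maximum norm.

We need two estimates for the pure ferromagnet. Let $\phi$ be the free Fortuin–Kasteleyn (FK) measure of the Ising model on $Q$ at inverse temperature $\kappa\beta$ [11]. A *dual path* is a path of the dual lattice that crosses only closed edges of $Q$. It may end just outside $Q$, but it cannot run there. For every dual vertex $v$ and every $r\ge1$,

$$
\phi(\text{a dual path from }v\text{ reaches distance }r)\le Ce^{-c\beta r}.\tag{4}
$$

At $\beta=1/T_1$ this follows from a theorem of Alexander [12]. It states that if a planar FK model has exponentially decaying connectivities in infinite volume, then connections inside finite simply connected volumes also decay exponentially, uniformly in the volume and the boundary condition. We apply it to the dual of $\phi$, a wired FK Ising model above $T_c$. Monotonicity extends (4) to any bounded range of $\beta$. For large $\beta$ it follows by counting paths, since each edge is closed with conditional probability at most $2e^{-2\kappa\beta}$.

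Call a connected set $\Gamma\subset Q$ a *pocket* if $Q\setminus\Gamma$ is connected and has diameter $w-1$, and all edges between the two sets are closed. If $K$ is an open cluster of diameter $w-1$, every component of $Q\setminus K$ is a pocket.

By planarity a pocket is bounded by one dual path or cycle. This curve either joins opposite sides of $Q$, or has one of the two sets inside its bounding rectangle. Its diameter is therefore at least $\max(1,\operatorname{diam}\Gamma)$. By (4), a box of side $\rho$ contains a pocket of diameter at least $r$ with probability at most $C\rho^2e^{-c\beta\max(1,r)}$. After decreasing $c$, we also have for every $x\in Q$

$$
\phi(x\text{ lies in a pocket})\le e^{-c\beta}.\tag{5}
$$

For large $\beta$, sum the preceding bound over the diameter. For bounded $\beta$, choose $n$ so that, with probability at least $\frac12$, no pocket of diameter at least $n$ contains $x$. Smaller pockets are excluded by opening a straight segment of $n$ edges from $x$. Both events are increasing, so the FKG inequality bounds their joint probability below. This proves (5).

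Return to the system (1), with arbitrary signs $\epsilon$. Sum over the $B$ spins at the centres of the plaquettes of $Q$, and condition on all other spins outside $Q$. The spins of $Q$ then have the law

$$
\mu(\sigma)\propto\exp\Big(\beta\sum_{xy\subset Q}\sigma_x\sigma_y+\sum_{x\in\partial Q}b_x\sigma_x\Big)\prod_Pf_P(\sigma),\qquad f_P=\cosh\Big(h\sum_{x\in P}\epsilon_{Px}\sigma_x\Big),\tag{6}
$$

where $P$ runs over the plaquettes of $Q$. We use only that $|b_x|\le3h$, that $1\le f_P\le e^{4h}$, and that $f_P$ is even under spin reversal.

The factors $f_P$ are frustrated, but they can be absorbed into positive cluster weights. The idea of assigning such weights to whole plaquettes comes from cluster algorithms [13]. Split every edge into two copies of coupling $\beta/2$, one for the plaquette on each side, and put $a=e^{-\beta}$.

For an even subset $s$ of the four copies of $P$, let $f_P(s)$ be the value of $f_P$ when exactly the copies in $s$ join unequal spins. For odd $s$ put $f_P(s)=1$. Möbius inversion gives

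$$
a^{|s|}f_P(s)=\sum_{s'\supset s}c_P(s'),\qquad c_P(s)=\sum_{s'\supset s}(-1)^{|s'\setminus s|}a^{|s'|}f_P(s').
$$

With $\gamma=e^{4h}-1$ we have

$$
-15a\gamma\le a^{-|s|}c_P(s)-(1-a)^{4-|s|}\le16\gamma .
$$

Since $\beta>\beta_c$, we have $1-a>\frac13$. Also $a\gamma\le4\beta\lambda e^{-\beta/2}\le3\lambda$ for $\lambda\le\frac18$. For small $\lambda$, uniformly in $\beta$, it follows that

$$
e^{-Ch}\le\frac{c_P(s)}{a^{|s|}(1-a)^{4-|s|}}\le e^{Ch}.\tag{7}
$$

Thus $\mu$ is the spin marginal of a joint probability law of spins and open or closed copies. A plaquette with closed set $s$ has weight $c_P(s)$. An outer copy of a boundary edge has weight $a$ if closed and $1-a$ if open. Open copies must join equal spins, and the fields $b_x$ are kept. We call an edge open if one of its copies is open.

**Lemma 1.** *Let $\lambda$ be small. Let $D=Q$, or let $D\subset Q$ have connected complement. Fix the spins outside $D$, with all those adjacent to $D$ equal to $u$, and set the fields in $D$ to zero. Sample the joint law, and then declare open every edge with no end in $D$. The resulting edge configuration stochastically dominates $\phi$. Its clusters contained in $D$ have independent fair spins, and the other sites of $D$ have spin $u$. Restoring the fields multiplies any probability by at most $e^{6h|D\cap\partial Q|}$.*

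*Proof.* Condition also on the copies with no end in $D$. Summing over the spins gives a factor $2$ for each cluster contained in $D$, as in the FK model with the complement of $D$ wired. Put $a'=e^{-\kappa\beta}$. By (7), if $2C\lambda\le1-\kappa$, closing one copy multiplies the rest of the weight by at most

$$
e^{2Ch}\frac a{1-a}\le\frac{a'}{1-a'} .
$$

So each copy, given the others, is at least as likely to be open as in that FK model with coupling $\kappa\beta/2$ per copy. Holley's criterion and monotonicity in the boundary condition [11] give the domination. The remaining statements follow directly from the form of the joint weight. ∎

Define the orientation of $Q$ to be $S_Q=+1$ if a path of plus spins joins its left and right sides, and $S_Q=-1$ otherwise. This definition does not involve the disorder. The next lemma says that every spin, including those on the boundary, tends to follow $S_Q$ whatever the fields are.

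**Lemma 2.** *There are positive $m,\lambda_0,w_*$, depending only on $T_1$, such that for $\lambda\le\lambda_0$, $w\ge w_*$, $x\in Q$ and $u=\pm1$, every measure (6) satisfies*

$$
\mu\big[(u\sigma_x-m)\,\mathbf 1_{S_Q=u}\big]\ge-1/w .\tag{8}
$$

*Proof.* Let $\Delta_r$ be the set of sites of $Q$ within distance $r$ of $x$. Let $r\ge4$ run over the powers of two up to $R=w/16$. Let $V_r$ consist of $Q\setminus\Delta_{2r}$ and all sites joined to it by a path whose spins in $\Delta_{2r}$ equal $-u$. Let $D_r$ be the set of sites neither in $V_r$ nor adjacent to it.

The set $D_r$ is determined by the spins outside it. Its complement is connected and has diameter $w-1$, and all spins adjacent to it equal $u$. So Lemma 1 applies to $D_r$, and $|D_r\cap\partial Q|\le10r$.

Let $E_r$ be the event $\Delta_r\subset D_r$. It depends only on the spins outside $\Delta_r$. If it fails, $\Delta_{2r}$ contains a path of $-u$ spins of diameter at least $r-1$.

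Suppose that $E_R,E_{R/2},\dots,E_r$ all hold. The spins outside $D_r$ determine these events, and we condition on those spins. If $E_{r/2}$ fails, then $D_r$ contains a path of $-u$ spins of diameter at least $r/4$. This path avoids the cluster of $Q\setminus D_r$, so it lies in a pocket inside $\Delta_{2r}$. Hence, when $60\lambda\le c/8$,

$$
\mu(E_{r/2}^{\,c}\mid E_R,\dots,E_r)\le e^{60hr}\,Cr^2e^{-c\beta r/4}\le Cr^2e^{-c\beta_cr/8}.\tag{9}
$$

In the same way, $\sigma_x=-u$ requires $x$ to lie in a pocket and its cluster to receive the spin $-u$. By (5),

$$
\mu(\sigma_x=-u\mid E_R,\dots,E_r)\le\tfrac12e^{60hr-c\beta}.\tag{10}
$$

We fix the constants in the following order. Define $m$ by $1-2m=e^{-c\beta_c/2}$. Choose a power of two $r_*\ge4$ such that the last bound in (9), summed over $r>r_*$, is at most $m/2$. Then require $60\lambda r_*\le c/2$ and $w\ge16r_*$. Using (10) at $r=r_*$ gives

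$$
\mu(\sigma_x=-u\mid E_R)\le\frac m2+\frac{1-2m}2=\frac{1-m}2 ,
$$

and so $\mu[(u\sigma_x-m)\mathbf 1_{E_R}]\ge0$.

It remains to compare $E_R$ with the event $S_Q=u$. Let $G$ be the event that no dual path has diameter $R-1$ or more. By (4) and Lemma 1 with $D=Q$, the probability that $G$ fails is at most $e^{24hw}Cw^2e^{-c\beta w/32}$. This is less than $1/(2w)$ for small $\lambda$ and large $w$.

On $G$, an open cluster $K$ joins the left and right sides, and every component of $Q\setminus K$ has diameter less than $R-1$. Therefore $S_Q$ is the spin of $K$. If this spin is $u$, then $E_R$ holds. If it is $-u$, then $E_R$ fails, because $K$ meets both $\Delta_R$ and $Q\setminus\Delta_{2R}$. The two events thus agree on $G$. Since $|u\sigma_x-m|\le2$, (8) follows. ∎

Now let $Q,Q'$ be distinct islands in $\Lambda_N$, the smaller of side $w\ge w_*$, and put $U=S_QS_{Q'}$. They are independent once we fix all spins other than their own and those at their plaquette centres. Move the error term in (8) to the left, multiply the inequalities for the two islands, and sum over the two pairs of orientations with product $u$. For $x\in Q$ and $y\in Q'$ this gives

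$$
\big\langle(u\sigma_x\sigma_y-m^2)\,\mathbf 1_{U=u}\big\rangle\ge-6/w .\tag{11}
$$

Everything so far holds for every realization of the disorder. We now use the randomness to freeze $U$. Below, the constants $c_1,C_1>0$ may also depend on $T$ and $\lambda$, and Var and Cov refer to thermal averages.

**Lemma 3.** *If $Q$ and $Q'$ contain adjacent sites, then $\mathbb E\operatorname{Var}U\le C_1w^{-1/2}$.*

*Proof.* There are $w-1$ sites $z\in B$ with two near neighbours in each island, and they have no ferromagnetic bonds. If the two bonds from $z$ to $Q$ share a sign, and the two bonds to $Q'$ also share a sign, let $\chi_z$ be the product of these two signs. Otherwise let $\chi_z=0$. The $\chi_z$ are independent and take each of the values $\pm1$ with probability $\frac18$.

Fix $z$, and let $X,Y\in\{0,\pm1\}$ be the averages of its two neighbouring spins in $Q$ and in $Q'$. If $\chi_z\ne0$, summing over $\sigma_z$ gives the factor

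$$
2\cosh(2hX)\cosh(2hY)\,(1+\chi_z\,tXY),\qquad t=\tanh^22h .
$$

Let the subscript $0$ denote the measure with the last bracket omitted. It does not depend on the four signs at $z$. It describes a system in which $z$ is replaced by two spins, one attached to each island, so (11) holds for it too.

With $\pi_\pm=\langle\mathbf 1_{U=\pm1}\rangle_0$, we have $\operatorname{Var}_0U=4\pi_+\pi_-$. Then (11) yields

$$
\operatorname{Cov}_0(U,XY)=2\pi_-\langle XY\mathbf 1_{U=1}\rangle_0-2\pi_+\langle XY\mathbf 1_{U=-1}\rangle_0\ge m^2\operatorname{Var}_0U-12/w .
$$

Let $g=\langle U\rangle$, and let $g_\pm$ be its values for $\chi_z=\pm1$, all other couplings being fixed. Direct calculation gives

$$
g_+-g_-=\frac{2t\operatorname{Cov}_0(U,XY)}{1-t^2\langle XY\rangle_0^2}\ge2tm^2\operatorname{Var}_0U-\frac{24t}{(1-t^2)\,w}.
$$

Whatever the four signs at $z$ are, the true measure has density at most $e^{8h}$ with respect to $\langle\cdot\rangle_0$. Hence $\operatorname{Var}U\le e^{16h}\operatorname{Var}_0U$, and

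$$
\mathbb E[g\chi_z]=\tfrac18\,\mathbb E[g_+-g_-]\ge c_1\,\mathbb E\operatorname{Var}U-C_1/w .
$$

On the other hand $|g|\le1$, so the Cauchy–Schwarz inequality gives $\sum_z\mathbb E[g\chi_z]\le\frac12\sqrt{w-1}$. Summing the previous inequality over $z$ proves the lemma. ∎

We can now join the islands together. Let $j_*\ge j_0$ be large, and let $L_k\le N<L_{k+1}$ with $k\ge j_*$. The sites in $W=[-L_k,L_k)^2$ form a union of tiles inside $\Lambda_N$, and $W$ meets no corridor of level above $k$. Take $x,y\in W$ in different islands of level at least $j_*$.

From a site in a corridor of level $i<k$, a straight walk of at most $L_{i+1}$ steps along that corridor reaches a corridor of level $i+1$ without leaving $W$. Any two sites in the level $k$ corridors of $W$ are joined within those corridors by at most three straight walks. So $x$ and $y$ are joined by a path with at most three straight legs at each level $i\ge j_*$.

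A leg of level $i$ meets only islands of side at least $w_i$. It changes island at most $L_{i+1}/w_i+1=16\cdot2^i+1$ times. Let $U_1,U_2,\dots$ be the relative orientations at all these changes. By Lemma 3,

$$
\sum_n\mathbb E\operatorname{Var}U_n\le C_1\sum_{i\ge j_*}2^i\,8^{-i/2}=C_1\sum_{i\ge j_*}2^{-i/2}.\tag{12}
$$

The product of the $U_n$ is the relative orientation $U$ of the islands of $x$ and $y$. Let $u$ be the product of their most probable values. Then $\langle\mathbf 1_{U\ne u}\rangle\le\frac12\sum_n\operatorname{Var}U_n$, and (11) gives

$$
|\langle\sigma_x\sigma_y\rangle|\ge m^2-\sum_n\operatorname{Var}U_n-6/w_{j_*}.
$$

By (12) we can choose $j_*$, independently of $N$, $x$ and $y$, so that

$$
\mathbb E\langle\sigma_x\sigma_y\rangle^2\ge m^4/4 .\tag{13}
$$

The random bonds carry this order to every other site. Let $x,x'$ be near neighbours whose bond has sign $\epsilon$, and put $\tau=\tanh h$. Let $\alpha_1,\alpha_2,\alpha_3$ be the averages of $\sigma_x\sigma_y$, $\sigma_{x'}\sigma_y$ and $\sigma_x\sigma_{x'}$ with this bond removed. Then

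$$
\langle\sigma_x\sigma_y\rangle=\frac{\alpha_1+\epsilon\tau\alpha_2}{1+\epsilon\tau\alpha_3},\qquad\langle\sigma_{x'}\sigma_y\rangle=\frac{\alpha_2+\epsilon\tau\alpha_1}{1+\epsilon\tau\alpha_3}.
$$

Bound the denominators by $1\pm\tau$, square, and average over $\epsilon$. This gives

$$
\mathbb E\langle\sigma_x\sigma_y\rangle^2\ge\tau^2e^{-4h}\,\mathbb E\langle\sigma_{x'}\sigma_y\rangle^2 .
$$

Every site of $W$ can reach a corridor of level $j_*$ in at most $n_0=4L_{j_*}$ near neighbour steps inside $W$. So for all $x,y\in W$ with $d(x,y)>2n_0$,

$$
\mathbb E\langle\sigma_x\sigma_y\rangle^2\ge q_0:=\tfrac14m^4\,(\tau^2e^{-4h})^{2n_0}>0 .
$$

This is the second inequality in (2). The first follows from (3), because $\mathbb E\langle q^2\rangle=|\Lambda_N|^{-2}\sum_{x,y}\mathbb E\langle\sigma_x\sigma_y\rangle^2$ and $|W|/|\Lambda_N|$ is bounded below.

Suppose that, for given disorder, every Gibbs state is symmetric. By compactness, $\langle\sigma_x\rangle$ in a box then tends to zero as the box grows, uniformly in the boundary spins. Hence $\limsup_N|\langle\sigma_x\sigma_y\rangle|\to0$ as $y\to\infty$. By (2), an asymmetric Gibbs state must therefore exist with positive probability.

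Changing finitely many couplings maps Gibbs states bijectively to Gibbs states, through a positive even local density. The existence of an asymmetric state is thus a tail event, and it has probability one. This completes the proof of (i).

Part (i) gives $\liminf_{\lambda\downarrow0}T_g\ge T_c$. For the opposite bound, fix $T_2>T_c$. By the Griffiths–Ginibre inequalities [14], $|\langle\sigma_x\sigma_y\rangle|$ at any $T\ge T_2$ is at most the correlation at $T_2$ in the ferromagnet with every $\epsilon=+1$ and no bond deleted. Call its couplings $J_{yz}$.

At $\lambda=0$ this ferromagnet has exponentially decaying correlations. So a large box $\Delta$ centred at $x$, with free boundary conditions, satisfies

$$
T_2^{-1}\sum_{y\in\Delta,\,z\notin\Delta}J_{yz}\langle\sigma_x\sigma_y\rangle_\Delta<1 .
$$

By continuity this persists for small $\lambda$, and the Simon–Lieb inequality [14] then gives exponential decay. Hence $T_g\le T_2$ for small $\lambda$, which proves (ii).

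The remaining properties follow from gauge symmetry. Reverse all spins in the tiles at distance at most $n$ from the tile of $x$, together with the signs of the random bonds leaving this set. No ferromagnetic bond leaves the set, so both $\mathcal H$ and the law of the disorder are unchanged. If $n<d(x,y)$, then $\langle\sigma_x\sigma_y\rangle$ changes sign.

Take $n=\ell$ and $d(x,y)>2\ell$. Then $\xi_x$ and $\xi_y$ are unchanged, so $\mathbb E[\xi_x\xi_y\langle\sigma_x\sigma_y\rangle]=0$. Together with (3), this proves (iii).

For (iv) we adapt the spectral argument that Chatterjee used for ground states [15]. The sets of bonds reversed for $n=0,\dots,d(x,y)-1$ are disjoint, and $\langle\sigma_x\sigma_y\rangle$ is odd under each reversal. Every monomial in its expansion in products of the $\epsilon$'s therefore has degree at least $d(x,y)$. With a prime denoting the perturbed couplings, Parseval's identity gives

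$$
0\le\mathbb E\big[\langle\sigma_x\sigma_y\rangle\langle\sigma_x\sigma_y\rangle'\big]\le(1-2p)^{d(x,y)} .
$$

Averaging over $x,y$ and using (3) proves (iv), and completes the proof of the theorem.

In conclusion, a two dimensional Ising system with bounded short range interactions and independent, identically distributed symmetric disorder can have a spin glass phase. Two statements that rested on numerical evidence in [2] are now proved for the diluted model: the ordering temperature is non-zero, and it approaches the Onsager temperature for weak disorder. The order holds throughout $0<\lambda\le\lambda_0$ and $0<T\le T_1$, with no tuning to a critical line.

Finally, the theorem has limits. The constants $\lambda_0$ and $q_0$ are small, and we do not reach the values $\lambda\ge0.5$ used in simulations. The set $F$ is a limit in density of periodic patterns, but it is not periodic, and the proof needs islands of unbounded size. There is thus no conflict with the evidence [4,5] that the undiluted model is paramagnetic. If that is so at small $\lambda$, then deleting an arbitrarily small fraction of its ferromagnetic bonds turns it into a spin glass. We leave open whether a periodic pattern can do the same.
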